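\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\site}{\mathrm{site}}
\newcommand{\step}{\mathit{step}}
\newcommand{\call}{\mathit{call}}
\newcommand{\enter}{\mathit{in}}
\newcommand{\leave}{\mathit{out}}

\begin{document}

\title{On the Cost of the Oracle in Optimal Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Optimal reduction, sharing graphs, Geometry of Interaction,
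cost models, compressed words}

\begin{abstract}
Lamping's algorithm for the optimal reduction of $\lambda$-terms has an abstract
part, which contracts redexes and propagates sharing, and an oracle, which
decides which sharing nodes belong together. The standard implementations of the
oracle follow the Geometry of Interaction and can be exponentially more expensive
than the abstract part. This paper shows that the oracle for leftmost reduction
can be implemented in polynomial time, for arbitrary untyped terms. We replace
nameless indices by labels, which are compressed words in a free group, and prove
that the labels determine the answers of the oracle. The result is an optimal
evaluator whose running time is polynomial in the number of abstract steps and in
the sizes of the term and its normal form. We then show that this evaluator is at
most polynomially slower than leftmost-outermost reduction, and conclude that
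abstract steps are a reasonable time cost model for the $\lambda$-calculus.
\end{abstract}

\maketitle

\section{Introduction}

The Geometry of Interaction~\cite{girard} describes the execution of a program by
the movement of a token through a graph. It has given rise to two families of
implementation techniques. In the first, the graph is fixed and the token does
all the work. This idea underlies Mackie's compiler~\cite{mackie}, Ghica's
hardware synthesis~\cite{ghica} and the language for sublinear space of Dal Lago
and Sch\"opp~\cite{intml}. In the second, the graph is rewritten and the token
explains why the rewriting is correct. This is how Gonthier, Abadi and
L\'evy~\cite{gal} understood Lamping's algorithm~\cite{lamping}, which realises
L\'evy's optimal reduction~\cite{levy}.

Both families manage environments without names. In the interpretation studied by
Sch\"opp~\cite{schoepp}, a variable contributes a unit to the token, an
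application a pair, and a contraction the tag of a sum. In Lamping's sharing
graphs the same three operations appear as nodes, called croissants, brackets and
fans. For the first family, Sch\"opp showed that the nameless encoding is closely
related to a named one, obtained by continuation passing and defunctionalization.
In this paper we pass from a nameless to a named encoding in the second family,
where doing so answers an old question about efficiency.

The work of Lamping's algorithm is of two kinds. The \emph{abstract algorithm}
contracts $\beta$-redexes and moves fans. When two fans meet, it must be told
whether they belong together, and the source of this information is called the
\emph{oracle}. Croissants and brackets serve only to implement the oracle. Their
cost is known as \emph{bookkeeping}, and Lawall and Mairson~\cite{lm96} showed
that it can be exponential in the work of the abstract algorithm. The other
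obvious measure, the number of shared $\beta$-steps, does not even give an
elementary bound on the cost of evaluation~\cite{am,acm}. This leaves the number
of abstract steps, fan steps included. Can the oracle be implemented with
polynomial overhead in this number? And is optimal reduction efficient once all
its costs are counted? For discussions of these questions
see~\cite{lm96,ag,asperti17,gs,accattoli18}. Positive answers are known for terms
typable in elementary or light logic, where no bookkeeping is
needed~\cite{bcd,gs}. We are not aware of a polynomial bound for any
implementation of the oracle on arbitrary terms.

We answer both questions positively. Let $t$ be a closed untyped term with normal
form $\nf(t)$. Let $T(t)$ be the number of steps of the abstract algorithm under
the leftmost strategy, which only reduces what is met in reading off the normal
form. We show:
\begin{enumerate}
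\item These steps can be carried out, and $\nf(t)$ can be computed, in
  deterministic time polynomial in $T(t)$, $|t|$ and $|\nf(t)|$
  (Theorem~\ref{thm:main}).
\item The number $T(t)$ is bounded by a polynomial in $|t|$, $|\nf(t)|$ and the
  number of leftmost-outermost $\beta$-steps of $t$ (Theorem~\ref{thm:bound}).
\end{enumerate}
The first result is the main one. Together they show that abstract steps are a
reasonable time cost model in the sense of Slot and van Emde Boas~\cite{slot}.

We begin by describing the problem and our solution for the first few steps of the
term $(\lambda x.\,x\,x)\,(\lambda y.\,y\,y)$.

\subsection{Sharing and the Oracle}

The graph of this term has a fan~$a$ that joins the two occurrences of~$x$, and a
fan~$c$ that joins those of~$y$. After the first $\beta$-step, $a$ faces the
node~$\lambda y$ and copies it. The body is not copied yet. Instead, one copy
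of~$a$ is placed above the body and another on the wire of the variable~$y$.

After a second $\beta$-step, the path from the root enters the first~$a$, passes
the application $y\,y$, enters~$c$, and arrives at the second~$a$. The fans~$c$
and~$a$ are unrelated, so they \emph{commute}: each copies the other. One copy
of~$a$ then copies the application and meets the first~$a$. These two fans delimit
the same shared region, so they \emph{annihilate}.

So far the names $a$ and~$c$ have been a sufficient oracle. But there are now two
copies $c'$ and~$c''$ of~$c$, one in each copy of $\lambda y.\,y\,y$. The
fan~$c'$ begins to copy the second abstraction, just as~$a$ did before, and soon
meets~$c''$. These two must commute, although both descend from~$c$.

Lamping's solution is to give each fan a number, its level. Two fans annihilate if
their levels agree. Croissants and brackets travel through the graph and adjust
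levels whenever a subterm is moved. They are copied along with everything else,
and this is how they come to accumulate.

\subsection{Labels in a Free Group}

We give each fan a label instead. Labels are elements of the free group generated
by the two ports of each initial fan, here $a_1,a_2,c_1,c_2$. At first, every
label is~$1$.

Of two commuting fans, the \emph{inner} one belongs to a subterm that the
\emph{outer} one is copying. The outer fan keeps its label~$u$. If its ports are
$s_1,s_2$ and the inner fan has label~$w$, then the copies of the inner fan are
labelled
\[
  u\,s_1\,u^{-1}\,w \qquad\text{and}\qquad u\,s_2\,u^{-1}\,w .
\]
In the example, $c'$ and~$c''$ get the labels $a_1$ and~$a_2$. Conjugation makes
labels independent of the order in which nested copying takes place. A fan that is
copied first by~$c$ and then by~$a$ gets the label $a_1c_1$. If it is copied first
by~$a$ and then by~$c'$, it gets $(a_1c_1a_1^{-1})\,a_1$, which is the same.

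Two difficulties remain. Labels can become exponentially long, but they have small
circuits, and compressed words in free groups can be handled in polynomial
time~\cite{lohrey,schleimer}. The more serious difficulty is that the rule needs to
know which fan is the outer one. This is what levels record, and the two labels do
not show it: when $a$ and~$c$ meet, both are~$1$.

Our main observation is that a third fan shows it. A path from the root that
leaves a shared region through some fan has entered the region earlier, through a
partner of that fan. A fan lying between the two is the outer one exactly if it
has already copied the partner. We prove that this can be read from the first
letter of a reduced word.

\subsection{Overview}

Section~\ref{sec:graphs} recalls sharing graphs. Section~\ref{sec:source}
describes the evaluation of source terms by Krivine's machine and defines the
\emph{events} that fans stand for. Section~\ref{sec:int} connects the two through
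the Geometry of Interaction. In Section~\ref{sec:labels} we define labels and
establish their meaning, and in Section~\ref{sec:oracle} we recover the oracle from
them. The evaluator is assembled in Section~\ref{sec:eval} and compared with
$\beta$-reduction in Section~\ref{sec:cost}.

\section{Sharing Graphs}
\label{sec:graphs}

We use the presentation of Lamping's algorithm by Asperti and Guerrini~\cite{ag}.
A \emph{sharing graph} consists of nodes and of wires that join their ports. One
wire, the \emph{root}, has a loose end. Each node has a \emph{level}
in~$\mathbb N$, one \emph{principal} port, and one or two \emph{auxiliary} ports.
\begin{itemize}
\item An \emph{abstraction} has auxiliary ports $\p$ for its body and $\q$ for its
  variable.
\item An \emph{application} has auxiliary ports $\p$ for its result and $\q$ for
  its argument. The function is attached to the principal port.
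\item A \emph{fan} has auxiliary ports $1$ and~$2$.
\item \emph{Croissants} and \emph{brackets} have one auxiliary port. They are
  called \emph{control nodes}.
\end{itemize}
An unused variable port is closed by a plug, which will play no role.

The translation $\sem{M}_n$ of a term~$M$ at level~$n$ has a root and one wire for
each free variable.
\begin{itemize}
\item $\sem{x}_n$ is a croissant of level~$n$.
\item $\sem{\lambda x.M}_n$ is an abstraction of level~$n$, attached to the root
  and the $x$-wire of $\sem{M}_n$.
\item $\sem{M\,N}_n$ is an application of level~$n$, attached to the roots of
  $\sem{M}_n$ and $\sem{N}_{n+1}$. Each variable wire of~$N$ passes through a
  bracket of level~$n$. Then, for each variable free in both terms, a fan of
  level~$n$ joins the wire from~$M$ (port~$1$) and the wire from~$N$ (port~$2$).
\end{itemize}
The principal ports of fans and control nodes point towards the binder. For
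closed~$t$ we write $\sem t$ for $\sem t_0$.

Two nodes joined by their principal ports form an \emph{active pair}. There are
two kinds of rule.

\emph{Annihilation.} If the nodes have the same level, and are an abstraction and
an application, two fans, two croissants or two brackets, then they are removed and
their corresponding auxiliary wires are joined.

\emph{Commutation.} Let $u$ be a fan or control node of level~$m$, and let~$v$ have
level $n>m$. We call $u$ the \emph{outer} and $v$ the \emph{inner} node. The pair is
replaced by one copy of~$v$ on each auxiliary wire of~$u$ and one copy of~$u$ on
each auxiliary wire of~$v$, attached by their principal ports. For all auxiliary
ports $b$ of~$u$ and $b'$ of~$v$, port~$b'$ of the copy of~$v$ at~$b$ is joined to
port~$b$ of the copy of~$u$ at~$b'$. The copies of~$u$ have level~$m$. Those of~$v$
have level $n$, $n-1$ or $n+1$, according as $u$ is a fan, a croissant or a
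bracket.

Wires can be directed, from subterms to their parents and from binders to
occurrences, and the rules respect this direction. Hence two abstractions never
form an active pair, and neither do two applications. Every node descends from a
node of~$\sem t$, its \emph{origin}.

The \emph{abstract graph} is obtained by replacing control nodes with plain wires
and forgetting levels. Its active pairs are called \emph{abstract pairs}. An
\emph{abstract step} first uses the rules to clear the control nodes from the wire
of an abstract pair, and then applies the rule for the pair. Its effect on the
abstract graph is determined by that graph, except that two fans may either
annihilate or commute. The \emph{oracle} is this missing bit.

\section{Source Language}
\label{sec:source}

Fix a closed untyped $\lambda$-term~$t$ that has a normal form. We call the nodes of
its syntax tree \emph{positions}. We describe the runs of Krivine's
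machine~\cite{krivine}, continued under abstractions and into arguments as
in~\cite{cregut}. Environments are represented by pointers to earlier steps.

\begin{definition}
A \emph{history} is a finite sequence of \emph{visits}, numbered $0,1,2,\dots$.
Each visit has a position and a stack of earlier visits. Each visit other than~$0$
has a \emph{parent}, which is an earlier visit of the parent position. Visit~$0$ is
at the root of~$t$ and has the empty stack. Visit~$\tau$ is followed by $\tau+1$
according to its position.
\begin{enumerate}
\item At an application, $\tau$ is pushed on the stack. The next visit is at the
  function and has parent~$\tau$.
\item At an abstraction, the next visit is at the body and has parent~$\tau$. If
  the stack is empty, $\tau$ is \emph{external}. Otherwise its top element~$k$ is
  popped, and $\tau$ is \emph{applied at}~$k$.
\item At a variable, $\tau$ is called a \emph{lookup}. Its \emph{binder} is its
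  ancestor~$j$ at the abstraction that binds the variable. If $j$ is applied
  at~$k$, then the next visit is at the argument of~$k$, with parent~$k$ and the
  same stack.

  If $j$ is external, the lookup is \emph{external} too. Either the history ends,
  or some~$k$ on the stack is chosen. The next visit is then at the argument
  of~$k$, with parent~$k$ and the empty stack.
\end{enumerate}
A history ends only at an external lookup.
\end{definition}

The external lookups cut a history into \emph{segments}. By the correctness of
Krivine's machine, each segment computes one node
$\lambda x_1\dots x_n.\,y\,M_1\dots M_h$ of $\nf(t)$. Its external abstractions are
the $\lambda x_r$, its last visit is~$y$, and the stack at that visit lists
$M_1,\dots,M_h$ from the top. For each such node there is one history that ends
with its segment. The definitions that follow refer to a fixed history.

Let $i$ be a lookup of~$x$ with binder~$j$. Its \emph{chain} is the sequence
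$j=\tau_0,\tau_1,\dots,\tau_m=i$ in which each visit is the parent of the next.
Suppose that $\tau_r$ is at an application that has a fan for~$x$. Let $b$ be~$1$
if $\tau_{r+1}$ is at the function and~$2$ if it is at the argument. We call the
triple $E_r=(\tau_r,x,b)$ an \emph{event}, with \emph{site}~$\tau_r$ and
\emph{date}~$j$. The date is determined by the triple. If there is no such fan, let
$E_r$ be the empty word. Two events are \emph{opposite} if they differ just in~$b$.

Define words of events by
\begin{align*}
  V(i) &= E_0\,S(\tau_1)\,E_1\,S(\tau_2)\cdots E_{m-1}\,S(\tau_m),\\
  S(\tau) &= \begin{cases}
     V(\tau-1) & \text{if $\tau-1$ is a lookup that is not external,}\\
     \varepsilon & \text{otherwise,}
  \end{cases}\\
  A(0)&=\varepsilon, \qquad
  A(\tau)=A(\tau')\,S(\tau)\quad\text{if $\tau'$ is the parent of~$\tau$.}
\end{align*}
Informally, $A(\tau)$ says in which copy of its position the visit~$\tau$ takes
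place. The sites of its events are earlier than~$\tau$.

A word of events is \emph{coherent} if it has no repetitions and no opposite
events. We often identify a coherent word with its set of events.

\begin{lemma}
\label{lem:dates}
The word $A(\tau)$ is coherent and its dates are below~$\tau$. For a lookup~$i$ with
binder~$j$, the word $V(i)$ is coherent and its dates lie in $[j,i)$.
\end{lemma}
\begin{proof}
By induction on time. If $S(\tau)$ is not empty, then it is $V(\tau-1)$, and the
binder of $\tau-1$ is applied at the parent of~$\tau$. So its dates lie strictly
between that parent and~$\tau$. The factors $S(\cdot)$ of $A(\tau)$ or $V(i)$
therefore have their dates in disjoint intervals. In $V(i)$ these intervals lie
above~$j$, while the events $E_r$ have date~$j$ and distinct sites. Equal or
opposite events have the same date and site, so the claims follow.
\end{proof}

\begin{lemma}
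\label{lem:opposite}
If $\tau\ne\tau'$ are visits of the same position, then some event of $A(\tau)$ is
opposite to some event of $A(\tau')$.
\end{lemma}
\begin{proof}
By passing to ancestors we may assume that $\tau$ and~$\tau'$ have the same
parent~$k$. We show by induction on $\tau+\tau'$ that $S(\tau)$ and $S(\tau')$ then
contain opposite events.

A visit has only one child at its function or body. An application that is chosen
at an external lookup has only one child at its argument. So $\tau$ and~$\tau'$
follow two lookups $i\neq i'$ of some variable~$x$, and their common binder is the
abstraction applied at~$k$. Let $\mu$ be the last common visit of their chains, and
let $\nu\ne\nu'$ be the next ones. Then $\mu$ is at an application.

If $\nu$ and~$\nu'$ are on different sides of it, then it has a fan for~$x$. One of
$V(i)$ and $V(i')$ contains $(\mu,x,1)$ and the other $(\mu,x,2)$. If they are on
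the same side, then the induction hypothesis gives opposite events in $S(\nu)$ and
$S(\nu')$, which are factors of $V(i)$ and $V(i')$.
\end{proof}

\section{Interactive Interpretation}
\label{sec:int}

We use the context semantics of~\cite{gal,ag}, with the one change that fans record
events and not just port numbers. The correspondence with Krivine's machine is
essentially that of Danos and Regnier~\cite{dr}; see also~\cite{adv}. We give the
construction because we need its details.

\subsection{Paths}

\emph{Trees} are given by $c ::= \Box \mid \langle c,c\rangle \mid a\,c$, where $a$
is an event or one of the \emph{tags} $\p$ and~$\q$. We also allow the infinite
tree $\p^\omega=\p\,\p^\omega$. A \emph{context} is an infinite sequence
$(c_0,c_1,\dots)$ of trees, and $c_n$ is said to be at level~$n$. Reading its events
from left to right gives its \emph{event word}.

A \emph{passage} through a node is a \emph{push} if it leads from an auxiliary port
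to the principal port, and a \emph{pop} otherwise. A push through a node of
level~$n$ changes the context as follows.
\begin{center}
\begin{tabular}{ll}
abstraction or application, port $a$ & replace $c_n$ by $a\,c_n$\\
fan, port $b$ & replace $c_n$ by $e\,c_n$, for an event $e=(\tau,x,b)$\\
croissant & insert $\Box$ at level $n$\\
bracket & replace $c_n,c_{n+1}$ by $\langle c_n,c_{n+1}\rangle$
\end{tabular}
\end{center}
A pop is the inverse operation. A \emph{path} is a sequence of passages, joined by
wires that carry contexts related in this way. The reverse of a path is a path. The
\emph{event word of a passage} is that of the context at the principal port. Its
\emph{lower word} is the prefix formed by the events below the level of the node.

\subsection{Trajectories}

We now turn a history into paths in~$\sem t$. For a visit~$\tau$ whose position lies
in $n$ nested arguments, we define a list $\ell(\tau)$ of $n$~trees. At~$\tau$ the
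context will be $(\ell(\tau),d)$, where the \emph{tail}~$d$ is a sequence of trees.
We write $a\,d$ for $(a\,d_0,d_1,\dots)$.

Let $i$ be a lookup with binder~$j$. The way from the occurrence to the variable
port of the abstraction leads through a croissant, and then through the brackets
and fans of the applications in the chain of~$i$. Use the events $E_r$ at the fans.
This gives a path that takes $(\ell(i),d)$ to $(\ell(j),v(i),d)$, for a tree $v(i)$
that does not depend on~$d$. We call it the \emph{variable path} of~$i$.

Let $\ell(0)$ be empty. A visit of a function or body has the list of its parent. A
visit $i+1$ of an argument has the list of its parent, extended by~$\Box$ if $i$ is
external and by $v(i)$ otherwise. By induction, $\ell(\tau)$ and $v(i)$ contain no
tags, and their event words are $A(\tau)$ and $V(i)$.

We define the following paths by induction on time. Each of them works for every
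tail~$d$ and carries it along without inspecting it.
\begin{itemize}
\item For an application~$\tau$, the path $\step(\tau)$ pushes~$\p$. It takes
  $(\ell(\tau),d)$ to $(\ell(\tau+1),\p\,d)$. For an abstraction, it pops~$\p$ and
  takes $(\ell(\tau),\p\,d)$ to $(\ell(\tau+1),d)$.
\item If $j$ is applied at~$k$, let $\call(j)=\step(k+1)\cdots\step(j-1)$. The stack
  is balanced on this stretch, so $\call(j)$ takes $(\ell(k),d)$ to $(\ell(j),d)$.
\item For a lookup~$i$ whose binder~$j$ is applied at~$k$, the path $\step(i)$
  follows the variable path and pushes~$\q$ at the abstraction. It then follows
  $\call(j)$ in reverse, with tail $(\q\,v(i),d)$, and pops~$\q$ at the application.
  It takes $(\ell(i),d)$ to $(\ell(i+1),d)$.
\item The first visit~$\rho$ of a segment has a finite list $C_\rho$ and a path
  $\enter(\rho)$ from the root, which takes $(C_\rho,d)$ to $(\ell(\rho),d)$. For
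  $\rho=0$ both are empty. The other cases are defined in the last item.
\item Let $j$ be an external abstraction in the segment that starts at~$\rho$, and
  let $a$~external abstractions precede it there. Then
  $\call(j)=\enter(\rho)\,\step(\rho)\cdots\step(j-1)$ takes $(C_\rho,\p^a d)$ to
  $(\ell(j),d)$.
\item For a lookup~$i$ with this binder, $\leave(i)$ follows the variable path,
  pushes~$\q$, and follows $\call(j)$ in reverse to the root. It takes $(\ell(i),d)$
  to $(D_i,d)$, where $D_i=(C_\rho,\p^a\q\,v(i))$.
\item Suppose that $k$ is chosen at this lookup and has $r$ entries above it on the
  stack. Then $\step(k+1)\cdots\step(i-1)\,\leave(i)$ takes $(\ell(k),d)$ to
  $(D_i,\p^r d)$. The path $\enter(i+1)$ follows it in reverse and pops~$\q$ at the
  application. Here $C_{i+1}=(D_i,\p^r\q\,\Box)$.
\end{itemize}

The \emph{pass} of a segment $\rho,\dots,i$ is the path
$\enter(\rho)\,\step(\rho)\cdots\step(i-1)\,\leave(i)$ with tail
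$(\p^\omega,\Box,\Box,\dots)$. It leads from the root to the root. The
\emph{trajectory} of the history is the sequence of its passes. It starts with the
empty event word, and each later pass starts with the event word that the previous
one ends with.

Each passage through an abstraction or a fan belongs to a visit. For an abstraction
this is the visit~$j$ of the construction, and for a fan it is the site of its
event.

\begin{lemma}
\label{lem:initial}
The trajectory in $\sem t$ has the following properties.
\begin{enumerate}
\item All event words are coherent.
\item At each passage, there is no tag below the level of the node.
\item A passage through an abstraction or fan with visit~$\tau$ has lower
  word~$A(\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the construction, the trees below the level of a node always form a list
$\ell(\tau)$, where $\tau$ is the visit concerned. This does not depend on the tail
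or on the direction, and gives (2) and~(3).

For~(1), we show by induction on~$\tau$ that the event words of $\step(\tau)$,
$\enter(\tau)$ and $\leave(\tau)$ are coherent with dates below~$\tau$, provided the
tail has no events. On the variable path of a lookup~$i$ with binder~$j$, they are
subsequences of $A(j)V(i)$, and Lemma~\ref{lem:dates} applies. On the reverse of
$\call(j)$, they consist of the events of $V(i)$, with dates in $[j,i)$, and of an
event word of $\call(j)$ with event-free tail, whose dates are below~$j$. The
remaining cases introduce no new event words.
\end{proof}

\subsection{Reduction}

\begin{lemma}
\label{lem:residual}
Each application of a rule transforms the trajectory into a sequence of paths in the
new graph, which we again call the trajectory. Properties \textup{(1)}
and~\textup{(2)} are preserved. Every active pair on the trajectory is covered by a
rule.
\end{lemma}
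\begin{proof}
Passes start and end at the root. So each passage through a node of an active pair
is part of a push through one of the two nodes, followed by a pop through the other.
If the nodes annihilate, the pop undoes the push and we delete both.

If they commute, their operations concern different trees and can be performed in
either order. The change of level in the rule accounts for the renumbering of trees.
We \emph{exchange} the two passages, obtaining a pop followed by a push through the
copies. Both keep their tags, events and visits. Only the context between them
changes, and its event word loses the events of the two passages. The symbols below
the level of the outer node are unchanged. Those below the level of the inner node
are unchanged too, except that they lose the event of the outer node if that is a
fan. So (1) and~(2) are preserved.

Now take any active pair on the trajectory. If the levels agree, then the pop
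succeeds only if both nodes act on tags, or both are fans, croissants or brackets.
Nodes that act on tags are an abstraction and an application, by the direction of
wires. If the levels differ, then the lower node does not act on tags, by~(2) for the
higher node. So a rule applies in each case.
\end{proof}

It follows that abstract steps on the trajectory are always possible. As long as a
control node lies on the wire of an abstract pair, some push on this stretch of the
trajectory is followed by a pop, and one of the two is through a control node. The
rule for this pair removes control nodes from the wire or moves a pop before a push,
so the process ends.

The lemma also gives the oracle a meaning. Suppose that the trajectory pushes~$e$
through one fan of an abstract pair and then pops~$e'$ through the other. By
coherence,
\begin{equation}
\label{eq:oracle}
\parbox{.85\textwidth}{the fans annihilate if $e=e'$, and otherwise the outer fan is
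the one whose event comes first in the event word between them.}
\end{equation}

\begin{definition}
The \emph{leftmost abstract reduction} of~$t$ considers the nodes of $\nf(t)$
depth-first from left to right. As long as the trajectory for the current node
traverses an abstract pair, it performs the abstract step for the first such pair.
We write $T(t)$ for the total number of steps.
\end{definition}

The number is finite, as each step reduces the number of pairs of a push and a later
pop in the abstract graph's trajectory. If the graph $\sem t$ has a normal form, then
all complete reductions have the same number of abstract steps, by the diamond
property of interaction nets~\cite{lafont}. This number is then an upper bound
for~$T(t)$.

\section{Labels}
\label{sec:labels}

A \emph{letter} is a pair $(f,b)$ of a fan~$f$ of~$\sem t$ and a port
$b\in\{1,2\}$. Let $\FF$ be the free group on the letters. An event $e=(\tau,x,b)$
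has the letter $\bar e=(f,b)$, where $f$ is the fan for~$x$ at the position
of~$\tau$. A passage through port~$b$ of a fan with origin~$f$ always carries an
event with letter $(f,b)$.

\begin{definition}
\label{def:labels}
Fans and abstractions carry \emph{labels} in~$\FF$. In $\sem t$ all labels are~$1$.
Suppose that an outer fan with origin~$f$ and label~$u$ commutes with a fan or
abstraction with label~$w$. The copy of the inner node at port~$b$ gets the label
$u\,(f,b)\,u^{-1}\,w$. In all other cases, copies keep their labels.
\end{definition}

Labels do not depend on a history. To explain what they mean, we fix one, and lift
them to the free group~$\EE$ on its events. Define by induction on time
\[
  y_e=\Omega(\site\,e)\;e\;\Omega(\site\,e)^{-1},\qquad
  Y(e_1\dots e_r)=y_{e_r}\cdots y_{e_1},\qquad
  \Omega(\tau)=Y(A(\tau)).
\]
For a set $P$ of events, let $h_P\colon\EE\to\FF$ be the homomorphism that maps the
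events in~$P$ to~$1$ and every other event to its letter.

\begin{lemma}
\label{lem:word}
Follow the trajectory in~$\sem t$ up to the visit~$\tau$, writing $e$ for each push
and $e^{-1}$ for each pop of an event~$e$. The resulting element of~$\EE$ is
$\Omega(\tau)$.
\end{lemma}
\begin{proof}
We show that at every point the element is $Y(\sigma)$, where $\sigma$ is the current
event word. By Lemma~\ref{lem:initial}(3), a push of~$e$ turns $\alpha\beta$ into
$\alpha e\beta$ with $\alpha=A(\site\,e)$. So $y_e=Y(\alpha)\,e\,Y(\alpha)^{-1}$, and
\[
  Y(\alpha e\beta)=Y(\beta)\,y_e\,Y(\alpha)=Y(\alpha\beta)\,e .
\]
A pop is the inverse. At the visit~$\tau$, the event word is $A(\tau)$.
\end{proof}

\begin{definition}
Let $\sigma$ be a coherent word with prefix~$\gamma$, let $\tau$ be a visit and let
$w\in\FF$. We write
\[
  \sigma\vdash w:(\tau,\gamma)
\]
if $L=Y(\gamma)^{-1}\,\Omega(\tau)$ lies in the subgroup generated by the events not
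in~$\sigma$, and $w=h_\emptyset(L)$. If $\sigma=\alpha e\beta$, we write
$\sigma\vdash w:e$ for $\sigma\vdash w:(\site\,e,\alpha)$.
\end{definition}

Since $Y(\gamma)$ is a product of conjugates of events in~$\sigma$, we have
\begin{equation}
\label{eq:meaning}
  \sigma\vdash w:(\tau,\gamma)\quad\Longrightarrow\quad w=h_\sigma(\Omega(\tau)).
\end{equation}
So a label will describe the way to a visit, with those events left out whose copying
has not yet reached the node.

\begin{lemma}
\label{lem:exchange}
Let $\sigma\vdash u:e$ and $\sigma\vdash w:(\tau,\gamma)$. If $e$ occurs
in~$\gamma$, then
\[
  \sigma\setminus e\;\vdash\; u\,\bar e\,u^{-1}\,w:(\tau,\gamma\setminus e).
\]
Otherwise $\sigma\setminus e\vdash w:(\tau,\gamma)$.
\end{lemma}
\begin{proof}
The second case is immediate. In the first, write $\gamma=\alpha e\beta$, and let
$L_u$ and $L_w$ be the elements of~$\EE$ given by the two assumptions. Then
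\[
  Y(\alpha\beta)^{-1}\,\Omega(\tau)
  =Y(\alpha)^{-1}\,y_e\,Y(\alpha)\,L_w
  =L_u\,e\,L_u^{-1}\,L_w .
\]
This involves only~$e$ and events outside~$\sigma$, and it has the required image
in~$\FF$.
\end{proof}

\begin{proposition}
\label{prop:labels}
In any reduct of~$\sem t$, consider a passage of the trajectory through a fan or
abstraction with label~$w$. If it has visit~$\tau$, event word~$\sigma$ and lower
word~$\gamma$, then $\sigma\vdash w:(\tau,\gamma)$.
\end{proposition}
\begin{proof}
In $\sem t$ we have $\gamma=A(\tau)$, so that $L=1$. By the proof of
Lemma~\ref{lem:residual}, the data of a passage change only when it is exchanged with
a passage through a fan. The two passages then have the same event word~$\sigma$. If
that fan has label~$u$ and event~$e$, then $\sigma\vdash u:e$ by induction. The
exchange deletes~$e$ from $\sigma$ and~$\gamma$, and $e$ occurs in~$\gamma$ exactly
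if that fan is the outer node. So Lemma~\ref{lem:exchange} yields the label
prescribed by Definition~\ref{def:labels}.
\end{proof}

\section{Recovering the Oracle}
\label{sec:oracle}

Labels forget the difference between events with the same letter, and by
(\ref{eq:meaning}) they omit some events altogether. We now show that enough
information is left.

\subsection{A Folded Graph}

The tool is a graph that is folded in the sense of Stallings~\cite{stallings}. Let $P$
be a coherent set of events. The vertices of~$\Gamma_P$ are the coherent sets
disjoint from~$P$. For each coherent set~$\sigma$ and each $e\in\sigma$ with
$A(\site\,e)\subseteq\sigma$, there is an edge named~$e$ from
$\sigma\setminus(P\cup\{e\})$ to $\sigma\setminus P$. Edges with the same name and
endpoints are identified. An edge named~$e$ has the letter~$\bar e$, and it is a loop
exactly if $e\in P$. Walks may traverse edges backwards, reading the inverse letter.

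\begin{lemma}
\label{lem:unique}
Let $\sigma,\sigma'$ be coherent sets with $\sigma\setminus P=\sigma'\setminus P$.
If $\tau,\tau'$ are visits of the same position with $A(\tau)\subseteq\sigma$ and
$A(\tau')\subseteq\sigma'$, then $\tau=\tau'$.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:opposite} gives opposite events $e\in\sigma$ and
$e'\in\sigma'$. As $P$ is coherent, one of them is not in~$P$, say~$e'$. Then
$e'\in\sigma$, which contradicts the coherence of~$\sigma$.
\end{proof}

Thus \emph{each vertex of~$\Gamma_P$ is incident with at most one edge of each
letter}. Indeed, if $e$ and~$e'$ name two such edges, then their sites are equal by
the lemma. Hence $e=e'$, and an edge is determined by its name and one endpoint.

It follows that a walk is determined by its start and its word. Moreover, two
adjacent inverse letters in its word are read on the same edge. So free reduction of
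the word gives a walk with the same endpoints, which uses only edges of the original
walk. We say that $w\in\FF$ \emph{leads to} the visit~$\tau$ if it is the word of a
walk from $\emptyset$ to $A(\tau)\setminus P$.

\begin{lemma}
\label{lem:fold}
For every coherent set~$P$ the following hold.
\begin{enumerate}
\item If $Q\subseteq P$, then $h_Q(\Omega(\tau))$ leads to~$\tau$.
\item An element of~$\FF$ leads to at most one visit of each position.
\item Let $e\in P$. If $u$ leads to $\site\,e$ and $w$ leads to~$\tau$, then
  $u\,\bar e^{\,-1}u^{-1}w$ leads to~$\tau$.
\item Let $e\in P$. For any visit~$\tau$, the reduced word of
  $h_P(\Omega(\site\,e)^{-1}\,\Omega(\tau))$ begins neither with $\bar e$ nor with
  $\bar e^{\,-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:initial}, the passages through fans of the trajectory in~$\sem t$
form a walk in~$\Gamma_P$. Applying $h_Q$ amounts to omitting some of its loops. With
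Lemma~\ref{lem:word} this gives~(1). Statement~(2) follows from
Lemma~\ref{lem:unique}.

For $e\in P$, the set $A(\site\,e)\cup\{e\}$ is contained in the event word of a
passage of~$e$ in~$\sem t$, so it is coherent. Hence there is a loop named~$e$ at the
vertex $A(\site\,e)\setminus P$, which gives~(3).

For~(4), take the part of the trajectory between $\site\,e$ and~$\tau$, reversed if
necessary, and omit all loops. Its reduced word is the word in question, and it
labels a walk without loops that starts at $A(\site\,e)\setminus P$. But the only edge
with letter~$\bar e$ at this vertex is the loop.
\end{proof}

\subsection{Frames}

The evaluator does not know events or their order. It represents an event word by a
list of labels and letters.

\begin{definition}
A list of \emph{frames} $(u_1,s_1),\dots,(u_m,s_m)$ \emph{represents} a coherent
word~$\sigma$ if the events of~$\sigma$ can be enumerated as $e_1,\dots,e_m$ such that
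\[
  s_r=\bar e_r \qquad\text{and}\qquad \sigma_r\vdash u_r:e_r
  \qquad\text{for all $r$,}
\]
where $\sigma_r$ is the subsequence of~$\sigma$ that consists of $e_1,\dots,e_r$.
\end{definition}

The enumeration need not follow the order of~$\sigma$. Given such a list, we define
$x_r=u_r\,s_r\,u_r^{-1}$ and a map $R_r\colon\FF\to\FF$ by
\[
  R_r(w)=\begin{cases}
    x_r^{-1}\,w & \text{if the reduced word of $u_r^{-1}w$ begins with $s_r$,}\\
    w & \text{otherwise.}
  \end{cases}
\]
The first case undoes a copying by the fan of frame~$r$. The next lemma says that the
test in this definition is accurate.

\begin{lemma}
\label{lem:test}
Let the frames represent~$\sigma$, and let $\sigma\vdash w:(\tau,\gamma)$. Define
$w_m=w$, and let $w_{r-1}$ be $x_rw_r$ if $e_r$ occurs in~$\gamma$ and $w_r$ otherwise.
\begin{enumerate}
\item $\sigma_r\vdash w_r:(\tau,\gamma_r)$ for $0\le r\le m$, where $\gamma_r$ is the
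  restriction of~$\gamma$ to~$\sigma_r$.
\item $R_r(w_{r-1})=w_r$, and the first case of $R_r$ applies here exactly if $e_r$
  occurs in~$\gamma$.
\item Let $\tau'$ be a visit of the same position as~$\tau$. If
  $R_m\cdots R_{i+1}(h_Q(\Omega(\tau')))=w$ for some $i\le m$ and $Q\subseteq\sigma$,
  then $\tau'=\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement~(1) follows from Lemma~\ref{lem:exchange} by downward induction on~$r$.

For~(2), let $z=u_r^{-1}w_r$. By (1) and~(\ref{eq:meaning}) we have
$z=h_{\sigma_r}(\Omega(\site\,e_r)^{-1}\,\Omega(\tau))$. Lemma~\ref{lem:fold}(4) for
$P=\sigma_r$ shows that its reduced word begins neither with $s_r$ nor with
$s_r^{-1}$. If $e_r$ occurs in~$\gamma$, then $u_r^{-1}w_{r-1}=s_rz$, which begins
with~$s_r$. Otherwise $u_r^{-1}w_{r-1}=z$, which does not.

For~(3) we use Lemma~\ref{lem:fold} with $P=\sigma$. By its part~(1)
and~(\ref{eq:meaning}), each $u_r$ leads to $\site\,e_r$, the element
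$h_Q(\Omega(\tau'))$ leads to~$\tau'$, and $w$ leads to~$\tau$. By part~(3), the maps
$R_r$ preserve the property of leading to~$\tau'$. So $w$ leads to both visits, and
they are equal by part~(2).
\end{proof}

A push through port~$b$ of a fan with origin~$f$ and label~$w$ is simulated by
appending the frame $(w,(f,b))$. This is correct by Proposition~\ref{prop:labels}.
Pops are simulated as follows.

\begin{proposition}
\label{prop:pop}
Suppose that the trajectory pops~$e$ through a fan with origin~$f$ and label~$w$, and
that the frames represent the event word~$\sigma$ of this passage.
\begin{enumerate}
\item There is exactly one~$i$ such that $s_i$ is a letter of~$f$ and
  $R_m\cdots R_{i+1}(u_i)=w$. It satisfies $e_i=e$.
\item Let $w_r=R_r\cdots R_{i+1}(u_i)$. For $r>i$, the event $e_r$ precedes~$e$
  in~$\sigma$ exactly if the first case of~$R_r$ applies to $w_{r-1}$.
\item Delete frame~$i$. For each $r>i$ such that $e$ precedes~$e_r$, replace $u_r$ by
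  $w_r\,s_i\,w_r^{-1}\,u_r$. The resulting frames represent $\sigma\setminus e$.
\end{enumerate}
\end{proposition}
\begin{proof}
Proposition~\ref{prop:labels} gives $\sigma\vdash w:e$, so Lemma~\ref{lem:test}
applies with $\tau=\site\,e$. Let $i$ be the index with $e_i=e$. The elements~$w_r$ of
that lemma satisfy $\sigma_r\vdash w_r:e$ for $r\ge i$. As also
$\sigma_i\vdash u_i:e$, we have $w_i=u_i$. Lemma~\ref{lem:test}(2) now shows that $i$
satisfies the condition in~(1), that the two definitions of~$w_r$ agree, and that (2)
holds.

Let $i'$ also satisfy the condition. By~(\ref{eq:meaning}) and
Lemma~\ref{lem:test}(3), the events $e_{i'}$ and~$e$ have the same site. They belong to
the same fan~$f$, so they are equal or opposite. Coherence gives $i'=i$.

For~(3), apply Lemma~\ref{lem:exchange} to $\sigma_r\vdash w_r:e$ and
$\sigma_r\vdash u_r:e_r$, for each $r>i$.
\end{proof}

This implements the oracle. If the trajectory traverses an abstract pair of fans,
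then the first of them has just contributed frame~$m$. By~(\ref{eq:oracle}), the fans
annihilate exactly if $i=m$. Otherwise statement~(2) for $r=m$ tells which one is the
outer fan, as needed to compute the new labels.

\section{The Evaluator}
\label{sec:eval}

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that, given a closed $\lambda$-term~$t$ with a
normal form, performs the leftmost abstract reduction of~$t$ on abstract graphs and
outputs $\nf(t)$. Its running time on a Turing machine is polynomial in
$|t|+T(t)+|\nf(t)|$.
\end{theorem}

The proof needs a way of computing with labels and a way of reading the normal form
from the passes. We treat these first.

Labels are stored as gates of a circuit, whose inputs are letters and~$1$ and whose
operations are product and inverse. Such a circuit is readily turned into a
\emph{straight-line program}, that is, a context-free grammar that generates a single
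word. We use the following result of Lohrey~\cite{lohrey}, in the form given by
Schleimer~\cite{schleimer}: \emph{from a straight-line program for a word in the
generators of a free group of rank two and their inverses, one can compute in
polynomial time a straight-line program for its free reduction.}

To apply it to~$\FF$, encode the $k$-th letter by $a^kba^{-k}$. This embeds~$\FF$ in the
free group on $a$ and~$b$. A reduced word begins with the $k$-th letter exactly if the
reduced form of its encoding begins with $a^kb$. So equality of labels and the test
in~$R_r$ can both be decided in time polynomial in~$|t|$ and the size of the circuit.

By property~(2) of Lemma~\ref{lem:initial}, abstractions and applications always act on
the leftmost tag of the context. The tags can therefore be kept on a single stack. We
represent them by a finite word~$z$, which is understood to be followed
by~$\p^\omega$. A push prefixes a tag to~$z$. A pop removes the first tag of~$z$, or
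reads~$\p$ if $z$ is empty. The first pass starts with the empty word. If a pass ends
with $z'\p^h$, where $z'$ ends in~$\q$, then the pass for argument number $r+1\le h$
starts with $z'\p^r\q$.

\begin{lemma}
\label{lem:read}
In any reduct of~$\sem t$, consider the pass of a segment with last visit~$i$.
\begin{enumerate}
\item The pops that find $z$ empty are the passages to the bodies of the external
  abstractions of the segment. At these, the lower word is the whole event word.
\item The pass ends with a word $z'\p^h$, where $h$ is the height of the stack at~$i$.
  The last tag of~$z'$ is a~$\q$, which was pushed by a passage whose visit is the
  binder of~$i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\sem t$ this is immediate from the construction. The paths $\enter(\rho)$, $\leave(i)$
and the steps of lookups do not inspect the tail, and at each visit of the segment $z$
consists of one~$\p$ for each entry of the stack. Reduction changes the sequence of
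operations on tags only by deleting a push together with the pop that immediately follows
it. It changes event words and lower words only by deleting events. Neither change
affects the statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm keeps the abstract graph, with origins and labels. It also keeps the address
of the current node of $\nf(t)$, as a sequence of argument numbers.

\emph{Finding a step.} The algorithm follows the trajectory for the current node from its
beginning, maintaining~$z$ and a list of frames. A push always leaves by the principal port.
At a pop through an abstraction or application, $z$ determines the port. At a pop through a
fan, Proposition~\ref{prop:pop} determines the letter~$s_i$, and hence the port, and updates
the frames. The frames are kept from one pass to the next.

When a push is followed by a pop in the same pass, the first abstract pair has been found.
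Its rule is determined by the kinds of the nodes or, for two fans, as explained at the end
of Section~\ref{sec:oracle}. The algorithm applies the rule, updates the labels by
Definition~\ref{def:labels}, and starts the walk again. By induction, its graph is always the
labelled abstract graph of Lamping's algorithm.

\emph{Reading a node.} If the trajectory has no abstract pair, Lemma~\ref{lem:read} gives the
number of abstractions and of arguments of the current node. It remains to name the head
variable.

During the walk, at the passage to the body of each external abstraction~$j$, the algorithm
stores its origin and the element $n_j=x_1\cdots x_m\,w$. Here $w$ is the label of the node, and
the $x_r$ come from the current frames. Lemmas~\ref{lem:read}(1) and~\ref{lem:test}(1) give
$n_j=h_\emptyset(\Omega(j))$.

Now consider the passage of Lemma~\ref{lem:read}(2), with the frames at that point and the
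label~$w$ of its node. By Proposition~\ref{prop:labels} and Lemma~\ref{lem:test}, the binder of
the head variable is the unique stored~$j$ that has the same origin as this node and satisfies
$R_m\cdots R_1(n_j)=w$. The algorithm outputs the current node and moves to the next address.

\emph{Running time.} The initial abstract graph has at most $2|t|$ nodes, and each step adds at
most two. Let $g=2|t|+2T(t)$. Before the first abstract pair, each pass consists of pops
followed by pushes. A sequence of pushes is determined by its first node, since it follows
principal ports. If the pushes repeated a node, the pass would be infinite. The pops, read
backwards, are pushes that reach the root, so they do not repeat a node either. There are at most
$|\nf(t)|$ passes, so a walk has $O(g\,|\nf(t)|)$ passages. The same bound holds for the number of
frames.

Each abstract step adds a constant number of gates to the circuit of labels. During a walk, a pop
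through a fan needs $O(m^2)$ temporary gates and tests, and reading a node needs
$O(m\,|\nf(t)|)$. All circuits thus have polynomial size, and all tests take polynomial time.
Finally, there are at most $T(t)+|\nf(t)|$ walks.
\end{proof}

\section{Comparison with \texorpdfstring{$\beta$}{beta}-Reduction}
\label{sec:cost}

It remains to show that the abstract algorithm is not itself wasteful.

\begin{theorem}
\label{thm:bound}
If leftmost-outermost reduction normalises the closed term~$t$ in $n$~steps, then $T(t)$ is
bounded by a fixed polynomial in $n$, $|t|$ and $|\nf(t)|$.
\end{theorem}
\begin{proof}
We first bound the length~$N$ of a history. Its applied abstractions are distinct steps of the
leftmost-outermost reduction. So it has at most $n+|\nf(t)|$ visits that are abstractions or
external lookups. Consider a stretch without such visits, and two consecutive lookups in it.
If the binder~$j$ of the first is applied at~$k$, then the binder of the second is an ancestor
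of~$k$, so it is earlier than~$j$. The stretch thus has at most $n$ lookups, with at most
$|t|$ visits between them. Hence
\[
  N\le(n+|\nf(t)|+1)(n+1)(|t|+1).
\]

Next we bound the number of abstract steps made for this history, ignoring control nodes. A pass
contains reversed copies of earlier stretches of the trajectory: the reverse of $\call(j)$ in the
step or exit of a lookup, and the reversed part of $\enter(\rho)$. Call the outermost of these
copies \emph{replays}. Each end of a replay is the root or the principal port of an abstraction
or application. We call the passages outside replays \emph{main}, and this includes the passages
that delimit them.

A replay and the stretch that it reverses use the same wires, ports and delimiting nodes.
Reduction therefore acts on both alike. It may move a fan passage out of both across a delimiting
passage, and both disappear if the delimiting nodes annihilate. So a replay always remains the
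reverse of an earlier stretch. It follows that the first abstract pair is traversed by two main
passages.

Initially there are at most $2N$ main passages through abstractions and applications, and at most
$N|t|$ through fans. A coherent word has at most $N|t|$ events. For each main passage through an
abstraction or application, add one to the length of its event word, and let $\Phi$ be the sum of
these numbers. Then $\Phi$ is initially at most $B=2N(1+N|t|)$, and no step increases it. It
decreases whenever one of these passages is deleted or is exchanged with a fan passage.

Thus at most $B$ of the steps for this history involve an abstraction or application. A fan
passage can become main only by such an exchange, so there are never more than $K=N|t|+B$ main fan
passages. A step on two fans reduces the number of pairs of a push and a later pop among them. So at
most $K^2$ such steps occur in a row, and the history accounts for at most $(B+1)(K^2+1)$ steps.
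There are at most $|\nf(t)|$ histories.
\end{proof}

\begin{corollary}
The evaluator of Theorem~\ref{thm:main} runs in time polynomial in $|t|$, $|\nf(t)|$ and the number
of leftmost-outermost steps of~$t$. Moreover, Turing machines and leftmost abstract reduction
simulate each other with polynomial overhead in time, where the sizes of input and output are counted
on both sides.
\end{corollary}
\begin{proof}
The first claim combines the two theorems, and Theorem~\ref{thm:main} is one of the simulations.
For the other, Dal Lago and Accattoli~\cite{dla} encode any Turing machine as a closed term. If the
machine takes $k$ steps on input~$w$, then this term, applied to the identity and the encoding
of~$w$, reduces to the encoding of the output in $O(k+|w|)$ weak head steps. These encodings are
normal forms of linear size, so Theorem~\ref{thm:bound} applies.
\end{proof}

\section{Conclusion}

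We have shown that the exponential cost of bookkeeping belongs to particular implementations of
Lamping's oracle, and not to the oracle itself. Of the units, pairs and tags that the Geometry of
Interaction uses to encode environments, the evaluator keeps only the choices made at fans. A
substitution that copies nothing changes no label. The nesting of boxes, which croissants and
brackets maintain all the time, is reconstructed only when two fans meet.

The benefit of comparing a nameless interpretation with a labelled one was pointed out by
Sch\"opp~\cite{schoepp}, who also compares traces up to the removal of inessential data. His setting
has no graph rewriting, so its labels can be assigned statically. Static labels also suffice for
sharing graphs of terms typable in elementary or light logic~\cite{acm,bcd}. For those, Guerrini and
Solieri~\cite{gs} bound the overhead of the abstract algorithm over proof-net reduction. Our labels
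extend static ones to all terms. Lawall and Mairson~\cite{lm97} bound fan interactions in terms of
L\'evy labels, which is the closest precedent for Theorem~\ref{thm:bound} that we know. That
leftmost-outermost steps are themselves a reasonable cost model is due to Accattoli and Dal
Lago~\cite{adl}.

Earlier approaches to bookkeeping keep the levels and reduce the number of control nodes. Examples
are safe operators~\cite{ac}, multiplexers~\cite{gmm} and the delimiters of
Lambdascope~\cite{lambdascope}. They have the advantage that their rules are local. Our evaluator is
not an interaction net, as it walks from the root to each redex. In this it resembles the
token-guided rewriting of Muroya and Ghica~\cite{mg}. Rewriting matters here, since a token that
walks on a fixed graph can need exponentially more time than Krivine's machine~\cite{adv}.

The reading of labels as paths goes back to Asperti and Laneve~\cite{al}, and the symmetry between a
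call and its replay is central to their work and to that of Danos and Regnier~\cite{dr}. The
conjugation in Definition~\ref{def:labels} is the familiar action of braids on tuples of group
elements. What is specific to our argument is the use of a partner's label to orient a crossing, and
the folded graph that justifies it.

Some questions remain. We have made no attempt to reduce the degree of the polynomial, and it would
be interesting to know whether the oracle admits a nearly linear implementation, or a local one of
polynomial cost. Our method works for any order of reduction in which each pair of fans is presented
together with a prefix of a trajectory that leads to it. We do not know the complexity of the oracle
for a pair that is given without such a path. Finally, our bounds count the size of the normal form.
This is harmless for decision problems, but it leaves open what can be achieved when results are kept
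in shared form.

\end{document}
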